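\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Vlin}{V^{\mathrm{lin}}}

\begin{document}
\title{Decentralized Real-Time Iterations with\\ Order-Optimal Communication for Distributed NMPC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines how much communication distributed Nonlinear Model Predictive Control (NMPC) needs.
We consider smooth networks of $S$ subsystems on arbitrary graphs of bounded degree, with non-convex coupled constraints and a fixed sampling interval, and we assume that some centralized controller stabilizes the origin locally exponentially.
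We construct a decentralized Real-Time Iteration (RTI) scheme with $R$ communication rounds per sample.
Started from an approximately feasible plan, it satisfies the constraints exactly and is exponentially input-to-state stable for small disturbances.
No constraint qualification, second-order condition, or proximity to a minimizer is needed.
The required $R$ and the decay rate are independent of $S$ and of the horizon, and the peak disturbance gain is at most $CS^{C/R}$.
Conversely, there are linear networks on which every controller with $R$ rounds has a peak gain of at least $(S/4)^{1/(4R+4)}$, although a centralized controller attains a constant gain.
Hence, $\Theta(\log S)$ rounds are sufficient, and in the worst case necessary, for peak bounds that do not depend on the network size.
On graphs of subexponential growth, a constant number of rounds suffices.
\end{abstract}

\section{Introduction}

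Power systems, vehicle fleets, and other large networks consist of subsystems which interact through their dynamics, constraints, and objectives.
Cooperative Distributed MPC (DMPC) assigns one Optimal Control Problem (OCP) to such a network and lets the subsystems solve it by exchanging messages with their neighbors.
Only a few communication rounds fit into one sampling interval.
This raises a basic question: which guarantees of centralized control survive with $R$ rounds per sample, and how must $R$ grow with the number $S$ of subsystems?

In centralized NMPC, a limited iteration budget is handled by RTI schemes~\cite{Diehl2005}.
Their stability is usually derived from the contraction of the optimizer towards a minimizer which depends Lipschitz continuously on the state~\cite{Liao2020,Zanelli2021}.
Stomberg, Engelmann, Diehl, and Faulwasser~\cite{Stomberg2025} carry this argument over to a decentralized Sequential Quadratic Programming (dSQP) method.
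Their theorem assumes linearly independent constraints, strict complementarity, and a strengthened second-order condition at the global minimizer for every state in a level set.
It also needs an initialization near this minimizer and sufficiently fast sampling.
It does not address constraint satisfaction or the dependence of its constants on $S$, although favorable scaling is observed numerically~\cite{Stomberg2024}.

Further results for nonlinear networks use a model of the whole network in every subsystem~\cite{Stewart2011} or bound only the optimizer error~\cite{Hours2016}.
The recent asynchronous scheme~\cite{Pierer2026} is stable under input constraints, a coercivity condition, a sufficiently short horizon, and an initialization near the optimum.
The non-iterative scheme~\cite{Noroozi2026} rests on small-gain certificates and on a bound for the prediction mismatch.
For linear networks, tightened constraints compensate for inexact optimization~\cite{Kohler2019}, and truncated controllers are near-optimal if the neighborhoods in the graph grow slowly~\cite{Shin2023,Xu2023,Zhou2026}.
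Limitations of local feedback are known for linear controllers on lattices~\cite{Bamieh2012}.
We are not aware of an RTI guarantee for constrained nonlinear networks which is uniform in $S$, nor of a matching lower bound on communication.

We close this gap under the weakest possible stabilizability assumption, namely that a centralized controller for the origin exists.
Performance is measured at the worst subsystem, as in scalable input-to-state stability~\cite{Besselink2018}, because every subsystem has to respect its own constraints.
The article makes three contributions.
First, we give a decentralized method for OCPs in the $p$-norm which matches one centralized, regularized Gauss--Newton step within $O(p)$ rounds, simultaneously around every subsystem (Theorem~\ref{thm:opt}).
Second, we show that the resulting RTI scheme satisfies all constraints, is exponentially input-to-state stable, and nearly attains the cost of its initial plan (Theorem~\ref{thm:drti}).
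For $p$ proportional to $R$, the peak gain is at most $CS^{C/R}$ on every graph, and it is bounded on chains and grids (Corollary~\ref{cor:peak}).
Third, we prove that the order $1/R$ of this exponent is optimal among all controllers, including those with unlimited memory, computation, and message size (Theorem~\ref{thm:lower}).

Several ingredients have earlier origins.
Using the objective at a suboptimal iterate as a Lyapunov function follows~\cite{Scokaert1999,Feller2017}, and exponential and terminal weights appear in~\cite{Anderson1969,Limon2006}.
Conjugation with slowly varying weights is a classical tool for decay estimates~\cite{Combes1973,Grune2020}.
Descent on a smoothed maximum norm is used for flow and packing problems~\cite{Awerbuch2009,Sherman2013}.
Approximation ratios of the form $S^{O(1/R)}$ are known for static packing and covering programs~\cite{Kuhn2016}, and our lower bound adapts the indistinguishability method of distributed computing~\cite{Angluin1980,Linial1992}.

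Section~\ref{sec:problem} introduces the network and the OCP.
Section~\ref{sec:rti} constructs a stabilizing centralized step, and Section~\ref{sec:opt} presents the decentralized optimizer.
Section~\ref{sec:drti} combines both in closed loop.
Section~\ref{sec:lower} proves the lower bound.
The appendices contain the constants and two examples.

\textit{Notation:}
The Jacobian of $F$ is $F'$.
Inequalities, the positive part $[\cdot]_+$, and the addition of a scalar to a vector are entrywise.
For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum.
We write $(x,y)$ for stacked vectors and $\dist(i,i')$ for the graph distance.

\section{Problem Statement}\label{sec:problem}

Let the subsystems $\mathcal S=\{1,\dots,S\}$ be the nodes of a connected undirected graph $\mathcal G$.
Subsystem $i$ has the state and input $\xi_i=(x_i,u_i)$, and we write $\xi=(x,u)$ for the whole network.
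The dynamics and constraints are
\begin{equation}\label{eq:sys}
x(t+1)=f(\xi(t))+w(t),\qquad h(\xi(t))\le 0,
\end{equation}
where $w$ is an unknown disturbance.
The stage cost is $\|c(\xi)\|_p^p$ with a real exponent $p\ge2$.
The maps $f$, $h$, and $c$ consist of blocks $f_i$, $h_i$, and $c_i$.
We say that subsystem $i$ \emph{owns} the scalar entries of its blocks.
In one \emph{round}, every subsystem may send one message to each neighbor.

\begin{ass}[Smooth local model]\label{ass:model}
There are $\Delta\ge2$, $L\ge1$, and $\varepsilon>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Every subsystem has at most $\Delta$ neighbors, and each of $\xi_i$, $h_i$, and $c_i$ has at most $\Delta$ entries. The blocks $f_i$, $h_i$, and $c_i$ depend only on the variables of $i$ and of its neighbors.
\item[(ii)] Every entry $q$ of $f$, $h$, and $c$ is differentiable, with $\|\nabla q(\xi)\|_1\le L$ and $\|\nabla q(\xi)-\nabla q(\hat\xi)\|_1\le L\|\xi-\hat\xi\|_\infty$.
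\item[(iii)] We have $f(0)=0$, $c(0)=0$, and $h(0)\le-\varepsilon$, and $c_i(\xi)$ contains $\xi_i$ as a subvector.
\end{enumerate}
\end{ass}

\begin{ass}[Centralized stabilizability]\label{ass:stab}
There are $C_0\ge1$ and $\lambda\in(0,1)$ such that every $x(0)$ in some neighborhood of the origin admits an input sequence with $\|\xi(t)\|_\infty\le C_0\lambda^t\|x(0)\|_\infty$ for all $t\in\mathbb N_0$ when $w=0$.
\end{ass}

Assumption~\ref{ass:stab} holds whenever any controller achieves local exponential decay of states and inputs, so it cannot be weakened.
The stabilizing inputs may depend arbitrarily on the entire state, and our scheme does not need to know them.

We fix rates $\lambda<\gamma<\bar\gamma<1$, an arbitrarily large level $\bar V>0$, a tolerance $\delta\in(0,1]$, and a number $\Gamma\ge1$.
Together with $\Delta,L,\varepsilon,C_0,\lambda$, these numbers form the \emph{data}.
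Appendix~\ref{app:const} computes the tuning parameters and the other constants from the data.
None of them depends on $S$, $\mathcal G$, $p$, or the horizon.
The closed loop will stay in the box $\|\xi\|_\infty\le2\bar V$.
The global bounds in Assumption~\ref{ass:model}~(ii) can thus be met by modifying twice continuously differentiable functions outside this box.

A \emph{plan} over the horizon $N$ is a vector $z=(\bar\xi_0,\dots,\bar\xi_N)$ of predicted states and inputs $\bar\xi_\tau=(\bar x_\tau,\bar u_\tau)$.
Its defects at the measured state $x$ are $g_0\doteq\bar x_0-x$ and $g_\tau\doteq\bar x_\tau-f(\bar\xi_{\tau-1})$ for $\tau\ge1$.
We consider the penalized multiple shooting OCP
\begin{equation}\label{ocp}
\min_z\ \|r(z;x)\|_p^p,\qquad
r_\tau(z;x)\doteq\gamma^{-\tau}\big(\rho g_\tau,\ \beta[h(\bar\xi_\tau)+\varepsilon]_+,\ \beta_\tau c(\bar\xi_\tau)\big),\quad\tau=0,\dots,N.
\end{equation}
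Here, $1\le\beta=\mu\rho\le\rho$ are penalty parameters.
The cost weights are $\beta_\tau=1$ for $\tau<N-M$ and $\beta_\tau=\beta$ on the \emph{tail} $\tau\ge N-M$, where $N>M$.
The three groups of entries of $r$ are called defect, constraint, and cost rows.
No terminal set or terminal controller has to be designed.

To study the network around a subsystem $o\in\mathcal S$, we choose $\theta\in[0,1]$ and give each entry $v_a$ owned by subsystem $i$ the weight $\omega_a\doteq\ee^{-\theta\dist(o,i)}$.
Define
\begin{equation*}
\|v\|_o\doteq\Big(\sum_a\omega_a|v_a|^p\Big)^{1/p},\qquad
\|v\|_*\doteq\max_{o\in\mathcal S}\|v\|_o\ge\|v\|_\infty,\qquad
W(\theta)\doteq\max_{o\in\mathcal S}\sum_{i\in\mathcal S}\ee^{-\theta\dist(o,i)}\le S.
\end{equation*}
Our Lyapunov functions are $V_o(z;x)\doteq\|r(z;x)\|_o$ and $V_*\doteq\max_oV_o$.
The parameter $\theta$ occurs only in the analysis, and $\theta=0$ gives the plain $p$-norm.
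A family of graphs has \emph{subexponential growth} if all balls of radius $n$ contain at most $\ee^{o(n)}$ nodes.
On such a family, $W(\theta)$ is bounded independently of $S$ for every $\theta>0$.

Finally, we pass to the scaled variables $\zeta_\tau\doteq\rho\gamma^{-\tau}\bar\xi_\tau$ and write $r=\Pi F(\zeta)$.
The map $F$ is the smooth expression in~\eqref{ocp} without the positive part, and $\Pi$ takes the positive part of the constraint rows.
Set $D\doteq5\Delta^2$, $L_1\doteq1+L/\gamma$, and $\Lambda\doteq L_1\sqrt{3D}$.
Each row of $F$ involves at most $D$ variables, and each variable enters at most $3\Delta(\Delta+1)+1\le D-1$ rows.
By the chain rule, the gradient of each row is bounded by $L_1$ and is $L_1/\rho$-Lipschitz, in the norms of Assumption~\ref{ass:model}~(ii).
For constraint and cost rows, the gradient is bounded by $\mu L$.

If each $|y_a|$ is at most the largest $|d_j|$ among the variables of row $a$, then $\|y\|_o^p\le\ee^\theta D\|d\|_o^p$, and so $\|y\|_o\le\sqrt{3D}\|d\|_o$.
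Consequently, $f/\gamma$ and $c$ are $\Lambda$-Lipschitz in $\|\cdot\|_o$, the constraint and cost rows of $F'(\zeta)d$ together have norm at most $\mu\Lambda\|d\|_o$, and
\begin{subequations}\label{eq:smooth}
\begin{align}
\|(F'(\zeta)-F'(\hat\zeta))d\|_o&\le(\Lambda/\rho)\|\zeta-\hat\zeta\|_\infty\|d\|_o,\\
\|F(\zeta+d)-F(\zeta)-F'(\zeta)d\|_o&\le(\Lambda/\rho)\|d\|_\infty\|d\|_o.\label{eq:taylor}
\end{align}
\end{subequations}

\section{Centralized Real-Time Iterations}\label{sec:rti}

After the input $\bar u_0$ has been applied, the state moves to $x^+=f(x,\bar u_0)+w$ and the plan is shifted to
\begin{equation*}
\tilde z=(\tilde\xi_0,\dots,\tilde\xi_N)\doteq(\bar\xi_1,\dots,\bar\xi_N,0).
\end{equation*}
This section shows that a short step from $\tilde z$ achieves a decrease in the linearized OCP.
The step uses global information and serves only as a benchmark for the decentralized optimizer.

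Let $\tilde\zeta$ be the scaled version of $\tilde z$, and let $J$ consist of the defect rows of $F'(\tilde\zeta)$.
With $d_\tau^x$ denoting the state part of $d_\tau$, we have
\begin{equation*}
(Jd)_0=d_0^x,\qquad(Jd)_\tau=d_\tau^x-\gamma^{-1}f'(\tilde\xi_{\tau-1})d_{\tau-1}.
\end{equation*}

\begin{defi}[Bounded solvability]
A matrix $A$ is $\kappa$-onto if every $b$ admits a solution of $Ad=b$ with $\|d\|_\infty\le\kappa\|b\|_\infty$.
\end{defi}

If $A$ is $\kappa$-onto and $\|\hat A-A\|_\infty\le1/(2\kappa)$, then $\hat A$ is $2\kappa$-onto.
Indeed, solving with $A$ leaves a residual for $\hat A$ of at most half the size, and repeating this yields a geometric series.

\begin{lem}[Solvability along plans]\label{lem:onto}
Suppose Assumptions~\ref{ass:model} and~\ref{ass:stab} hold and $\|\tilde\xi_\tau\|_\infty\le\bar V\gamma^\tau$ for all $\tau$.
Then $J$ is $\kappa_1$-onto.
\end{lem}
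\begin{proof}
Fix a state $v$, take the trajectories of Assumption~\ref{ass:stab} from $sv$, and divide them by $s$.
As $s\to0$, a diagonal subsequence converges to a sequence $\phi_t(v)$ with
\begin{equation*}
\phi_0^x(v)=v,\qquad\phi_{t+1}^x(v)=f'(0)\phi_t(v),\qquad\|\phi_t(v)\|_\infty\le C_0\lambda^t\|v\|_\infty.
\end{equation*}
For the zero plan, $d_\tau=\sum_{n\le\tau}\gamma^{n-\tau}\phi_{\tau-n}(b_n)$ therefore solves $Jd=b$.
In this case, $J$ is $\kappa_0$-onto for every horizon, where $\kappa_0=C_0/(1-\lambda/\gamma)$.

For a general plan, let $T\in\mathbb N_0$ be minimal with $L\bar V\gamma^{T-1}\le1/(2\kappa_0)$.
On the stages $\tau<T$, set the input part of $d$ to zero and solve forward in time.
This gives $\|d_\tau\|_\infty\le L_1^\tau\|b\|_\infty$.
If $T\le N$, the remaining stages form a system of the same type, whose right-hand side is bounded by $L_1^T\|b\|_\infty$.
Its matrix is within $1/(2\kappa_0)$ of the matrix for the zero plan, so it is $2\kappa_0$-onto.
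The claim follows with $\kappa_1=2\kappa_0L_1^T$.
\end{proof}

We next transfer this bound from the maximum norm to $\|\cdot\|_o$.
Set $\vartheta\doteq1/(8\kappa_1L_1)$.

\begin{defi}[Admissible exponent]\label{def:adm}
An exponent $p\ge2$ is admissible if $W(p\vartheta/2)\le\Gamma^p$.
\end{defi}

Since $W(s)\le\sum_{n\ge0}(\Delta\ee^{-s})^n$, every $p\ge p_0\doteq2\ln(2\Delta)/\vartheta$ is admissible on \emph{every} graph if $\Gamma=2$.
On a family of subexponential growth, all $p\ge2$ are admissible for a suitable $\Gamma$, because $\vartheta$ does not depend on $\Gamma$.

\begin{lem}[Localized solutions]\label{lem:local}
In the setting of Lemma~\ref{lem:onto}, let $p$ be admissible and let $\theta\le\vartheta$.
Then every $b$ admits a solution of $Jd=b$ with $\|d\|_o\le\kappa_2\|b\|_o$ for all $o\in\mathcal S$.
\end{lem}
\begin{proof}
Let $b\ne0$.
Every row and every variable has an owner and a stage.
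For two such indices, let $\ell(a,j)$ be the distance of their owners plus the absolute difference of their stages.
Define the positive envelope $y_j\doteq\max_a\ee^{-\vartheta\ell(a,j)}|b_a|$ for variables, and likewise for rows.

If $J_{aj}\ne0$, then $\ell(a,j)\le2$ and $\ee^{-2\vartheta}\le y_j/y_a\le\ee^{2\vartheta}$.
The matrix with entries $J_{aj}y_j/y_a$ is thus within $4\vartheta L_1=1/(2\kappa_1)$ of $J$, and hence it is $2\kappa_1$-onto.
Applying this to the right-hand side $(b_a/y_a)_a$, whose entries lie in $[-1,1]$, yields a solution of $Jd=b$ with $|d_j|\le2\kappa_1y_j$.
We bound the maximum in $y_j^p$ by a sum and use $\theta\le p\vartheta/2$ to obtain
\begin{equation*}
\|d\|_o^p\le(2\kappa_1)^p\sum_a\omega_a|b_a|^p\sum_j\frac{\omega_j}{\omega_a}\ee^{-p\vartheta\ell(a,j)}
\le(2\kappa_1)^p\,\Delta\,W\Big(\frac{p\vartheta}2\Big)\Big(1+\frac2{p\vartheta}\Big)\|b\|_o^p.
\end{equation*}
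The claim follows with $\kappa_2=2\kappa_1\Gamma\sqrt{2\Delta/\vartheta}$.
\end{proof}

The envelope is a maximum rather than a sum, so the solution need not be linear in $b$.
This is why no growth condition on the graph is needed for $p\ge p_0$.

Let $\eta\doteq\delta(\bar\gamma-\gamma)/32$, $\mu\doteq\eta/(2\Lambda^2\kappa_2)$, $M\doteq\lceil1/\mu\rceil$, and $\nu\doteq\eta\mu$.
The value of one centralized, regularized Gauss--Newton step is
\begin{equation}\label{eq:Vlin}
\Vlin_o(\tilde z;x^+)\doteq\min_d\ \|\Pi(F(\tilde\zeta)+F'(\tilde\zeta)d)\|_o+\nu\|d\|_o,
\end{equation}
where $F$ is formed at the state $x^+$.

\begin{lem}[Centralized decrease]\label{lem:step}
Suppose Assumptions~\ref{ass:model} and~\ref{ass:stab} hold, $p$ is admissible, $\theta\le\vartheta$, and $V_*(z;x)\le\bar V$.
For $o\in\mathcal S$, write $v\doteq V_o(z;x)$ and $v^-\doteq(v^p-\|c(\bar\xi_0)\|_o^p)^{1/p}$.
Then
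\begin{subequations}
\begin{align}
V_o(\tilde z;x^+)&\le3\Lambda v/\mu+\rho\|w\|_o,\label{eq:shift}\\
\Vlin_o(\tilde z;x^+)&\le\gamma v^-+4\eta v+\eta\rho\|w\|_o.\label{eq:lin}
\end{align}
\end{subequations}
\end{lem}
\begin{proof}
In (a) we identify the defects created by the shift.
In (b) we remove the terminal defect by fading out the tail, and in (c) we repair the other new defects.

(a) Let $r^{\mathrm s}$ vanish at stage $N$ and let
$r^{\mathrm s}_\tau\doteq\gamma^{-\tau}(\rho g_{\tau+1},\beta[h(\bar\xi_{\tau+1})+\varepsilon]_+,\beta_\tau c(\bar\xi_{\tau+1}))$ for $\tau<N$.
As $\beta_\tau\le\beta_{\tau+1}$, we have $\|r^{\mathrm s}\|_o\le\gamma v^-$.
By Assumption~\ref{ass:model}~(iii), $r(\tilde z;x^+)=r^{\mathrm s}+E_0+E_N$, where
\begin{equation*}
E_0=\rho\big(f(\bar x_0,\bar u_0)-f(x,\bar u_0)-w\big),\qquad E_N=-\rho\gamma^{-N}f(\bar\xi_N)
\end{equation*}
occupy the defect rows of the stages $0$ and $N$.
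On the tail, the cost rows of $r(z;x)$ contain $\mu\zeta_\tau$.
Hence $\|E_0\|_o\le\Lambda v+\rho\|w\|_o$ and $\|E_N\|_o\le\Lambda v/\mu$, which gives~\eqref{eq:shift}.

(b) Let $\zeta^{\mathrm t}$ agree with $\tilde\zeta$ on the tail and vanish elsewhere.
Since $\tilde\zeta_\tau=\gamma\zeta_{\tau+1}$ for $\tau<N$, we have $\|\zeta^{\mathrm t}\|_o\le v/\mu$ and $\|\zeta^{\mathrm t}\|_\infty\le\bar V/\mu$.
Define the ramp $\chi_\tau\doteq[\tau-N+M]_+/M$, which acts stagewise, and set $d^1\doteq-\chi\tilde\zeta$.
Then
\begin{equation*}
F(\tilde\zeta)+F'(\tilde\zeta)d^1=(1-\chi)F(\tilde\zeta)+\chi F(0)+E_{\mathrm r}+E_{\mathrm q}.
\end{equation*}
The ramp error $E_{\mathrm r}$ has the entries $-(M\gamma)^{-1}f'(\tilde\xi_{\tau-1})\tilde\zeta_{\tau-1}$ in the defect rows of the stages $\tau>N-M$ and is zero elsewhere.
Thus $\|E_{\mathrm r}\|_o\le\Lambda v/(\mu M)\le\Lambda v$.
Rows with $\chi_\tau>0$ involve only tail variables, so $E_{\mathrm q}=\chi(F(\zeta^{\mathrm t})-F'(\zeta^{\mathrm t})\zeta^{\mathrm t}-F(0))$.
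By~\eqref{eq:taylor} and the choice of $\rho$, we have $\|E_{\mathrm q}\|_o\le\Lambda\bar Vv/(\rho\mu^2)\le\eta v$.

(c) The cost rows give $\|\tilde\xi_\tau\|_\infty\le\bar V\gamma^\tau$.
Lemma~\ref{lem:local} therefore provides $d^2$ with $Jd^2=-E_0-E_{\mathrm r}$ and
\begin{equation}\label{eq:d2}
\mu\Lambda\|d^2\|_o\le\mu\Lambda\kappa_2(2\Lambda v+\rho\|w\|_o)\le\eta v+\eta\rho\|w\|_o/2.
\end{equation}
Let $E_{\mathrm c}$ collect the constraint and cost rows of $F'(\tilde\zeta)d^2$.
For $d=d^1+d^2$, we obtain
\begin{equation*}
F(\tilde\zeta)+F'(\tilde\zeta)d=\big[(1-\chi)F(\tilde\zeta)+\chi F(0)-E_0\big]+E_{\mathrm q}+E_{\mathrm c}.
\end{equation*}
We have $\chi_0=0$ and $\chi_N=1$, and $\chi F(0)$ is nonpositive on the constraint rows and zero on all others.
After applying $\Pi$, each entry of the bracket is thus no larger in modulus than the corresponding entry of $r^{\mathrm s}$.
Both $\|E_{\mathrm c}\|_o$ and $\nu\|d^2\|_o$ are bounded by~\eqref{eq:d2}, and $\nu\|d^1\|_o\le\eta v$.
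Since $\Pi$ is entrywise nonexpansive, adding these bounds proves~\eqref{eq:lin}.
\end{proof}

\section{Decentralized Proximal Descent}\label{sec:opt}

We now present a bi-level method which attains the benchmark~\eqref{eq:Vlin} up to a small error.
The outer level fixes a center $\zeta^{\mathrm c}$ and appends one proximal row for each variable,
\begin{equation*}
\hat F(\zeta)\doteq\big(F(\zeta),\nu(\zeta-\zeta^{\mathrm c})\big),\qquad\hat r\doteq\Pi\hat F(\zeta),\qquad\varphi_o(\zeta)\doteq\|\hat r\|_o.
\end{equation*}
A proximal row belongs to the owner of its variable and is left unchanged by $\Pi$.
Let $\mathcal I_j$ be the set of the at most $D$ rows which involve the variable $j$.
The inner level updates all variables in parallel via
\begin{equation}\label{eq:update}
m_j\doteq\max_{a\in\mathcal I_j}|\hat r_a|,\qquad
G_j\doteq\sum_{a\in\mathcal I_j}\partial_j\hat F_a\,\sgn(\hat r_a)\Big(\frac{|\hat r_a|}{m_j}\Big)^{p-1},\qquad
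\zeta_j^+\doteq\zeta_j-\frac\alpha p\,m_jG_j,
\end{equation}
where $\alpha\doteq1/(24DL_1^2)$ and where $G_j\doteq0$ if $m_j=0$.
For $p=2$, this is gradient descent.
For larger $p$, each variable is normalized by the largest residual it enters, so that no network-wide normalization is needed.

\begin{algorithm}[t]
\caption{Decentralized proximal descent for OCP~\eqref{ocp}}\label{alg}
\begin{algorithmic}[1]
\State Initialization: measured state and scaled plan $\zeta=\tilde\zeta$
\For{$k=1,\dots,k_{\max}$}
\State $\zeta^{\mathrm c}\gets\zeta$
\For{$l=1,\dots,l_{\max}$ and all subsystems in parallel}
\State send the own variables to the neighbors and evaluate the own rows of $\hat r$ and $\hat F'$
\State for each own row $a$ and each variable $j$ in it, send $\hat r_a$ and $\partial_j\hat F_a$ to the owner of $j$
\State update the own variables by~\eqref{eq:update}
\EndFor
\EndFor
\State \textbf{return} the unscaled plan $z$
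\end{algorithmic}
\end{algorithm}

\begin{rem}[Communication and computation]
Algorithm~\ref{alg} takes $R=2k_{\max}l_{\max}$ rounds.
Each subsystem uses only its own functions $f_i,h_i,c_i$ and a few common scalar parameters.
Per inner iteration, it performs $O(N)$ operations and sends $O(N)$ numbers.
\end{rem}

\subsection{Inner Convergence}

The update does not depend on $o$, yet it makes progress on all functions $\varphi_o$ at once.
Where $\varphi_o>0$, define the slope $\sigma_o(\zeta)\doteq\max\{\varphi_o'(\zeta)d\mid\|d\|_o\le1\}$.
If $\varphi_o=0$, then $\hat r=0$ and the iterate does not move.
Set $c_1\doteq\alpha/(12D)$.

\begin{lem}[Simultaneous descent]\label{lem:descent}
Suppose Assumption~\ref{ass:model} holds, $\nu,\theta\in[0,1]$, and $0<\|\hat r\|_\infty\le\rho$.
Then, for all $o\in\mathcal S$,
\begin{equation*}
\varphi_o(\zeta^+)\le\exp\Big(\frac{D^2\theta^2-c_1\sigma_o(\zeta)^2}{p}\Big)\varphi_o(\zeta).
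\end{equation*}
\end{lem}
\begin{proof}
Let $\Psi\doteq\varphi_o^p$ and $s\doteq\zeta^+-\zeta$.
We bound (a) the linear part of the change in $\Psi$, (b) the remainder, and (c) the slope.

(a) For $a\in\mathcal I_j$, we have $|\omega_a/\omega_j-1|\le2\theta$.
Therefore,
\begin{equation}\label{eq:grad}
\partial_j\Psi=p\,\omega_jm_j^{p-1}(G_j+e_j),\qquad|G_j|\le DL_1,\qquad|e_j|\le2\theta DL_1.
\end{equation}
Define $Z\doteq\sum_j\omega_jm_j^p$, $Q\doteq\sum_j\omega_jm_j^pG_j^2$, and $E\doteq\sum_j\omega_jm_j^pe_j^2$.
Sparsity gives $Z\le3D\Psi$, and hence $\alpha E\le D^2\theta^2\Psi/2$.
From $|G_je_j|\le G_j^2/4+e_j^2$, we get $\Psi's\le-3\alpha Q/4+\alpha E$.

(b) Fix a row $a$ and let $j$ maximize $|s_j|$ among its variables.
The increment $y_a\doteq\hat F_a(\zeta^+)-\hat F_a(\zeta)$ satisfies
\begin{equation*}
|y_a|\le L_1|s_j|\le m_j/(24p),\qquad|y_a-\hat F_a's|\le L_1s_j^2/(2\rho).
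\end{equation*}
Moreover, $|\hat r_a|\le m_j\le\rho$.
Let $\psi$ be $|\cdot|^p$ or $[\cdot]_+^p$, according to the type of the row.
Between $\hat F_a$ and $\hat F_a+y_a$, the derivative $\psi'$ has a Lipschitz constant of at most $p^2(m_j+|y_a|)^{p-2}\le2p^2m_j^{p-2}$.
Thus,
\begin{equation*}
\psi(\hat F_a+y_a)-\psi(\hat F_a)-\psi'(\hat F_a)\hat F_a's
\le pm_j^{p-1}\frac{L_1s_j^2}{2\rho}+p^2m_j^{p-2}L_1^2s_j^2\le2\alpha^2L_1^2m_j^pG_j^2.
\end{equation*}
Each $j$ is selected by at most $D$ rows, and $\omega_a\le3\omega_j$.
The weighted sum of the remainders is therefore at most $6DL_1^2\alpha^2Q=\alpha Q/4$.
Together with (a), this gives
\begin{equation}\label{eq:Psi}
\Psi(\zeta^+)\le\Psi-\alpha Q/2+\alpha E.
\end{equation}

(c) We apply H\"older's inequality with the reciprocal exponents $1/2$, $1/2-1/p$, and $1/p$ to~\eqref{eq:grad} and find
\begin{equation*}
|\varphi_o'd|\le\Psi^{1/p-1}\sum_j\omega_j\big(m_j^{p/2}|G_j+e_j|\big)\,m_j^{p/2-1}\,|d_j|
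\le\Psi^{1/p-1}(2Q+2E)^{1/2}Z^{1/2-1/p}\|d\|_o.
\end{equation*}
Hence $\sigma_o^2\Psi\le6D(Q+E)$.
Inserting this into~\eqref{eq:Psi} yields
$\Psi(\zeta^+)\le(1-c_1\sigma_o^2)\Psi+3\alpha E/2\le(1-c_1\sigma_o^2+D^2\theta^2)\Psi$.
The claim follows from $1+y\le\ee^y$.
\end{proof}

\subsection{Optimizer Guarantee with Limited Communication}

OCP~\eqref{ocp} is non-convex, and its minimizers need not be unique or continuous in the state.
We therefore compare objective values and never estimate the distance to a minimizer.
Set $\bar\sigma\doteq\eta\nu/8$.

\begin{thm}[Matching a centralized step]\label{thm:opt}
Suppose Assumption~\ref{ass:model} holds and $V_*(\tilde z;x^+)\le B$.
Let $\theta\in[0,1]$ and
\begin{equation*}
\rho\ge\frac{16\Lambda B}{\eta\nu^2},\qquad l_{\max}\ge\frac p{c_1\bar\sigma^2},\qquad k_{\max}\ge1,\qquad\theta^2\le\frac{\eta p}{D^2R}.
\end{equation*}
Then the output $z^+$ of Algorithm~\ref{alg} satisfies, for all $o\in\mathcal S$,
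\begin{equation}\label{eq:opt}
V_o(z^+;x^+)\le(1+\eta)\max\Big\{(1+\eta)\Vlin_o(\tilde z;x^+),\ \ee^{-c_1\bar\sigma^2l_{\max}/(2p)}V_o(\tilde z;x^+)\Big\}.
\end{equation}
\end{thm}
\begin{proof}
We show that (a) $\varphi_o$ hardly increases, (b) its slope is large while it exceeds the benchmark, and (c) these facts imply~\eqref{eq:opt}.

(a) We have $V_o\le\varphi_o$ with equality at the center, so resetting the center does not increase $\varphi_o$.
By Lemma~\ref{lem:descent}, all $R/2$ inner iterations together increase $\varphi_o$ by a factor of at most $\exp(D^2\theta^2R/(2p))\le\ee^{\eta/2}\le1+\eta$.
The same bound holds between any two iterates.
The lemma is applicable throughout by induction, because this bound gives $\|\hat r\|_\infty\le\max_o\varphi_o\le2B\le\rho$.

(b) Consider an iterate $\zeta$ of the first outer iteration with $\varphi\doteq\varphi_o(\zeta)>(1+\eta)\Vlin_o$.
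Let $d$ be a minimizer in~\eqref{eq:Vlin}, so that $\|d\|_o\le\varphi/\nu$.
The proximal rows give $\|\zeta-\tilde\zeta\|_o\le\varphi/\nu$ and $\|\zeta-\tilde\zeta\|_\infty\le2B/\nu$.
Hence $\hat d\doteq\tilde\zeta+d-\zeta$ satisfies $\|\hat d\|_o\le2\varphi/\nu$, and~\eqref{eq:smooth} yields
\begin{equation*}
\|F(\zeta)+F'(\zeta)\hat d-F(\tilde\zeta)-F'(\tilde\zeta)d\|_o\le\frac\Lambda\rho\cdot\frac{2B}\nu\cdot\frac{2\varphi}\nu\le\frac{\eta\varphi}4.
\end{equation*}
The function $s\mapsto\|\Pi(\hat F(\zeta)+s\hat F'(\zeta)\hat d)\|_o$ is convex.
At $s=0$, it has the value $\varphi$ and the derivative $\varphi_o'(\zeta)\hat d$.
At $s=1$, the proximal rows equal $\nu d$, so its value is at most $\Vlin_o+\eta\varphi/4\le(1-\eta/4)\varphi$.
Thus $\varphi_o'(\zeta)\hat d\le-\eta\varphi/4$, and so $\sigma_o(\zeta)\ge\bar\sigma$.

(c) If some iterate of the first outer iteration has $\varphi_o\le(1+\eta)\Vlin_o$, then (a) gives~\eqref{eq:opt}.
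Otherwise, (b) applies to all of these iterates.
Since $D^2\theta^2\le p/(2l_{\max})\le c_1\bar\sigma^2/2$, each of the first $l_{\max}$ inner iterations multiplies $\varphi_o$ by at most $\exp(-c_1\bar\sigma^2/(2p))$.
Applying (a) to the remaining iterations completes the proof.
\end{proof}

\begin{rem}[Additional outer iterations]
For a fixed state and $\theta=0$, Lemma~\ref{lem:descent} shows that Algorithm~\ref{alg} is a descent method for~\eqref{ocp}.
At each center, $\varphi_o$ and $V_o$ have the same derivative.
The values $\sigma_o^2V_o^p$ at the centers are thus summable, and the gradient of the objective tends to zero along them as $k_{\max}\to\infty$.
\end{rem}

\section{Decentralized Real-Time Iterations}\label{sec:drti}

The closed loop starts from a state $x(0)$ and a plan $z(0)$.
At time $t$, the subsystems apply the first input $u(t)=\bar u_0(t)$ of $z(t)$.
They then measure their own parts of $x(t+1)$, shift $z(t)$, and run Algorithm~\ref{alg} to obtain $z(t+1)$.
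We abbreviate $V_o(t)\doteq V_o(z(t);x(t))$.
The constants $C_1$ and $\theta_0$ in our main result are listed in Appendix~\ref{app:const}.

\begin{thm}[Decentralized RTI stability]\label{thm:drti}
Suppose Assumptions~\ref{ass:model} and~\ref{ass:stab} hold.
Let $p$ be admissible, $N>M$, $k_{\max}\ge1$, $l_{\max}\ge C_1p$, and $0\le\theta\le\theta_0\sqrt{p/R}$.
If
\begin{equation}\label{eq:region}
V_*(0)\le\bar V\qquad\text{and}\qquad\rho\|w(t)\|_*\le(1-\bar\gamma)\bar V\quad\text{for all }t\in\mathbb N_0,
\end{equation}
then the following holds for all $t\in\mathbb N_0$ and all $o\in\mathcal S$.
\begin{enumerate}
\item[(i)] Invariance and constraint satisfaction: $V_*(t)\le\bar V$ and $h(\xi(t))\le0$.
\item[(ii)] Input-to-state stability of system and optimizer:
\begin{equation*}
V_o(t+1)\le\bar\gamma V_o(t)+\rho\|w(t)\|_o,\qquad\|\xi(t)\|_o\le\|c(\xi(t))\|_o\le(1+\delta)V_o(t).
\end{equation*}
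\item[(iii)] Performance: if $w=0$, then $\big(\sum_{t\ge0}\bar\gamma^{-pt}\|c(\xi(t))\|_o^p\big)^{1/p}\le(1+\delta)V_o(0)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $V_*(t)\le\bar V$.
Since $R\ge p$, we have $\theta\le\theta_0\le\vartheta$, and Lemma~\ref{lem:step} applies.
By~\eqref{eq:shift}, the shifted plan satisfies $V_*\le B=4\Lambda\bar V/\mu$.
The choices of $\rho$, $C_1$, and $\theta_0$ ensure the hypotheses of Theorem~\ref{thm:opt}, and the exponential factor in~\eqref{eq:opt} is at most $\eta\mu/\Lambda$.
Let $s_t\doteq\|c(\bar\xi_0(t))\|_o$.
Inserting~\eqref{eq:shift} and~\eqref{eq:lin} into~\eqref{eq:opt} and using $\eta\le1/32$ gives
\begin{equation}\label{eq:key}
V_o(t+1)\le\gamma\big(V_o(t)^p-s_t^p\big)^{1/p}+8\eta V_o(t)+\rho\|w(t)\|_o.
\end{equation}
As $\gamma+8\eta\le(\gamma+\bar\gamma)/2$, this proves the first inequality in (ii).
Maximizing over $o$ yields $V_*(t+1)\le\bar V$, so the level set is invariant by induction.

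The rows of stage zero give $h(\bar\xi_0(t))\le-\varepsilon+\bar V/\beta$ and $\|x(t)-\bar x_0(t)\|_o\le V_o(t)/\rho$.
Hence $h(\xi(t))\le-\varepsilon+(1+L)\bar V/\beta\le0$, which proves (i).
They also give
\begin{equation}\label{eq:actual}
\|c(\xi(t))\|_o\le s_t+(\Lambda/\rho)V_o(t)\le s_t+\eta V_o(t),
\end{equation}
which completes (ii), because $s_t\le V_o(t)$.

Now let $w=0$.
By~\eqref{eq:key}, $V_o$ decays at the rate $(\gamma+\bar\gamma)/2$, so $\sum_{t\ge0}\bar\gamma^{-t-1}V_o(t)\le2V_o(0)/(\bar\gamma-\gamma)$.
Let $U_t$ be the $p$-norm of the vector $(s_0,\bar\gamma^{-1}s_1,\dots,\bar\gamma^{1-t}s_{t-1},\bar\gamma^{-t}V_o(t))$.
The triangle inequality and~\eqref{eq:key} give $U_{t+1}\le U_t+8\eta\bar\gamma^{-t-1}V_o(t)$.
Therefore $U_t\le(1+\delta/2)V_o(0)$ for all $t$.
By~\eqref{eq:actual}, replacing each $s_t$ by $\|c(\xi(t))\|_o$ adds at most $\eta\sum_t\bar\gamma^{-t}V_o(t)\le\delta V_o(0)/16$.
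This proves (iii).
\end{proof}

With $p=p_0$, Theorem~\ref{thm:drti} guarantees stability on every graph for a number of rounds that does not depend on $S$ or $N$.
A larger budget permits a larger $p$, which improves the bounds for the worst subsystem.
To quantify this, let $\Gamma=2$, $R_0\doteq2C_1p_0$, and $\theta_1\doteq\theta_0/\sqrt{2C_1}$.
Let $N_0$ be the smallest integer above $M$ with $\beta(\lambda/\gamma)^{N_0-M}\le1$.

\begin{cor}[Peak bounds]\label{cor:peak}
Suppose Assumptions~\ref{ass:model} and~\ref{ass:stab} hold.
For $N\ge N_0$ and an even $R\ge R_0$, choose $k_{\max}=1$, $l_{\max}=R/2$, and $p=R/(2C_1)$, and define
\begin{equation*}
\Omega\doteq\Big(\frac{2\Delta W(\theta_1)}{1-\lambda/\gamma}\Big)^{2C_1/R}\le\Big(\frac{2\Delta S}{1-\lambda/\gamma}\Big)^{2C_1/R}.
\end{equation*}
Let $z(0)$ be a disturbance-free trajectory from $x(0)$ with $h(\bar\xi_\tau)\le-\varepsilon$ and $\|c(\bar\xi_\tau)\|_\infty\le A\lambda^\tau$.
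Let $\|w(t)\|_\infty\le\bar w$ for all $t$.
If $\Omega A\le\bar V$ and $\Omega\rho\bar w\le(1-\bar\gamma)\bar V$, then, for all $t\in\mathbb N_0$,
\begin{equation}\label{eq:peak}
h(\xi(t))\le0,\qquad\|c(\xi(t))\|_\infty\le(1+\delta)\,\Omega\,\Big(A\bar\gamma^t+\frac{\rho\bar w}{1-\bar\gamma}\Big).
\end{equation}
In particular, $\Omega\le1+\delta$ is achieved with $R=O(\log S)$ on every graph, and with $R=O(1)$ on every family of subexponential growth.
\end{cor}
\begin{proof}
We have $p\ge p_0$, and we take $\theta=\theta_1$.
Only the cost rows of $r(z(0);x(0))$ are nonzero.
Summing separately over the tail and the earlier stages gives
\begin{equation*}
V_*(0)^p\le\Delta W(\theta_1)A^p\sum_{\tau=0}^N\big(\beta_\tau(\lambda/\gamma)^\tau\big)^p\le\frac{2\Delta W(\theta_1)}{1-\lambda/\gamma}A^p=(\Omega A)^p.
\end{equation*}
Likewise, $\|w(t)\|_*\le\Omega\bar w$.
The claim follows from Theorem~\ref{thm:drti}~(i)--(ii).
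\end{proof}

\begin{rem}[Region of attraction]
Since $\bar V$ is arbitrary, the result is not confined to a small neighborhood of the origin.
Suppose a centralized controller steers a state to the origin with the constraint margin $\varepsilon$ and within the envelope $A\lambda^t$.
Initialized with this trajectory and given $O(\log S)$ rounds, the undisturbed decentralized loop stays within $(1+\delta)^2A\bar\gamma^t$.
The numbers $\delta$, $\varepsilon$, and $\bar\gamma-\lambda$ can be chosen arbitrarily small, and the number of rounds does not depend on $\varepsilon$.
\end{rem}

\begin{rem}[Relation to~\cite{Stomberg2025}]
Theorem~\ref{thm:drti} allows for active set changes, degenerate constraints, and plans far from any minimizer, and it places no bound on the sampling interval.
In return, it uses a different OCP and a different optimizer, so it makes no claim about dSQP.
It also requires a strictly feasible setpoint and tightens the constraints by $\varepsilon$.
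Quadratic costs are covered on graphs of subexponential growth, such as the chain considered in~\cite{Stomberg2025}.
On general graphs, even exact centralized MPC with a quadratic cost can have a peak gain that grows polynomially in $S$, see Example~\ref{ex:quad}.
\end{rem}

\subsection{Initialization}

Condition~\eqref{eq:region} asks for a bounded, approximately feasible plan which ends near the origin.
Close to the origin, the zero plan qualifies, since $V_*(0;x)=\rho\|x\|_*$.
Far from the origin, some information of this kind is indispensable for non-convex problems, see Example~\ref{ex:cold}.
For convex problems, the subsystems can find the initial plan themselves.

\begin{prop}[Cold start for convex problems]\label{prop:cold}
Suppose Assumption~\ref{ass:model} holds, $f$ and $c$ are linear, and the entries of $h$ are convex.
Let $b\doteq2(1+\bar V)$, $C_2\doteq32b^2\rho^2\ln(2\rho)/(c_1\eta^2)$, $\theta^2\le\eta/(4C_2D^2)$, and $\|x\|_*\le\bar V$.
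Starting from the zero plan, apply $\lceil C_2p\rceil$ updates~\eqref{eq:update} with $\nu=0$ and with $\alpha$ replaced by $\alpha/b^2$.
Then the resulting plan $z$ satisfies $V_o(z;x)\le(1+\eta)^2\min_{\hat z}V_o(\hat z;x)$ for all $o\in\mathcal S$.
\end{prop}
\begin{proof}
The bounds on the row gradients remain valid with $(bL_1,b\rho)$ in place of $(L_1,\rho)$.
Lemma~\ref{lem:descent} thus holds with the constant $c_1/b^2$ whenever $\|r\|_\infty\le b\rho$.
As in part (a) of the proof of Theorem~\ref{thm:opt}, $V_o$ grows by a factor of at most $1+\eta$, and $\|r\|_\infty\le2\rho\bar V\le b\rho$ throughout.

The function $V_o$ is convex, and the cost rows give $\|\zeta\|_o\le\rho V_o$.
Let $m$ be its minimum.
At an iterate with $V_o>(1+\eta)m$, the gap $V_o-m$ is at least $\eta V_o/2$ and the distance to a minimizer is at most $2\rho V_o$.
The slope is then at least $\eta/(4\rho)$.
If this applies before every update, Lemma~\ref{lem:descent} shows that $V_o$ shrinks by the factor $2\rho$ overall.
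Its final value is then at most $m$, because the rows of stage zero imply $V_o(0;x)=\rho\|x\|_o\le2\rho m$.
Otherwise, some iterate has $V_o\le(1+\eta)m$, and the growth bound gives the claim.
\end{proof}

In the convex case, the trajectory in Corollary~\ref{cor:peak} therefore only needs to exist.
After $O(R)$ start-up rounds, the corollary holds with $(1+\eta)^2A$ in place of $A$ and with a smaller constant $\theta_1$.

\section{A Lower Bound on Communication}\label{sec:lower}

We now show that the dependence of~\eqref{eq:peak} on $S$ and $R$ is not an artifact of our scheme.

\begin{defi}[Controller with $R$ rounds]
In each sampling interval, every subsystem measures its own state, takes part in $R$ rounds, and then selects its input.
Messages and inputs are arbitrary deterministic functions of the past measurements and received messages of the subsystem.
These functions may be designed with full knowledge of the network.
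\end{defi}

We use the graphs of Lubotzky, Phillips, and Sarnak~\cite{LPS1988}.
For every prime $\ell\equiv1\pmod{20}$, there is a connected, non-bipartite, $6$-regular graph $\mathcal H$ with $n=\ell(\ell^2-1)/2$ vertices such that all adjacency eigenvalues other than $6$ have modulus at most $2\sqrt5$.
Its girth, i.e., the length of its shortest cycle, satisfies $g\ge2\log_5\ell\ge\frac23\log_5n$.

Place one subsystem on each vertex $v$ and one on each edge $e$ of $\mathcal H$, and let $\mathcal G$ join every edge to its two endpoints.
Then $S=4n$.
The dynamics are
\begin{equation}\label{eq:hard}
y_v(t+1)=2y_v(t)+\sum_{e\ni v}q_e(t)+w_v(t),\qquad q_e(t+1)=u_e(t)+w_e(t),
\end{equation}
with scalar states and inputs, with $c(\xi)=\xi$, and without constraints.

\begin{thm}[Price of limited communication]\label{thm:lower}
The networks~\eqref{eq:hard} satisfy Assumptions~\ref{ass:model} and~\ref{ass:stab} with $\Delta=6$, $L=8$, $C_0=44$, and $\lambda=1/2$.
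Let $x(0)=0$ and $\bar w>0$.
\begin{enumerate}
\item[(i)] A centralized feedback achieves $\sup_t\|\xi(t)\|_\infty\le23\bar w$ for all disturbances with $\sup_t\|w(t)\|_\infty\le\bar w$.
\item[(ii)] For every controller with $R$ rounds, one of these disturbances yields $\sup_t\|x(t)\|_\infty\ge(S/4)^{1/(4R+4)}\bar w$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Define $(Pq)_v\doteq\sum_{e\ni v}q_e$.
The eigenvalue bound gives
\begin{equation*}
\|P^\top y\|_2^2=\sum_{\{v,v'\}}(y_v+y_{v'})^2\ge(6-2\sqrt5)\|y\|_2^2\ge\tfrac32\|y\|_2^2,
\end{equation*}
where the sum runs over the edges of $\mathcal H$.
If $y$ has entries in $\{-1,0,1\}$, then $|y_v+y_{v'}|\ge(y_v+y_{v'})^2/2$, and so $\|P^\top y\|_1\ge\frac34\|y\|_1$.
For a general $y$, set $y_v^s\doteq\sgn(y_v)$ if $|y_v|>s$ and $y_v^s\doteq0$ otherwise.
Then $|y_v|=\int_0^\infty|y_v^s|\,\mathrm ds$ and $|y_v+y_{v'}|=\int_0^\infty|y_v^s+y_{v'}^s|\,\mathrm ds$, so the inequality holds for all $y$.
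Its two sides are the support functions of the image of the unit cube under $P$ and of the cube of radius $3/4$.
Hence $P$ is $\frac43$-onto.

Let $b\doteq2y+Pq$ and choose $u$ with $Pu=-2b$ and $\|u\|_\infty\le\frac83\|b\|_\infty$.
With $w^y$ and $w^q$ denoting the two parts of $w$, this feedback gives $y(t+1)=b(t)+w^y(t)$ and $b(t+1)=2w^y(t)+Pw^q(t)$.
Thus $\|b(t)\|_\infty\le8\bar w$, which implies (i).
For $w=0$ and any initial state, the same feedback gives $\xi(t)=0$ for $t\ge2$ and $\|\xi(t)\|_\infty\le22\|x(0)\|_\infty$ for $t\le1$.
This verifies Assumption~\ref{ass:stab}, and Assumption~\ref{ass:model} is immediate.

(ii) For each vertex $v$ and sign $s\in\{-1,1\}$, consider the experiment in which the only nonzero disturbances are
\begin{equation*}
w_a(0)=s(-1)^{\dist_{\mathcal H}(v,a)}\bar w\qquad\text{for all vertices }a.
\end{equation*}
Denote the resulting states by $y^{v,s}$ and $q^{v,s}$.
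Per sample, information travels $R$ hops in $\mathcal G$ by messages and one hop through the dynamics.
By induction, the state and the memory of a subsystem at the start of sample $t\ge1$ depend only on the entries of $w(0)$ within the distance $(t-1)(R+1)$.

Let $e=\{v,v'\}$ be an edge and let $a$ be a vertex with $\dist_{\mathcal G}(e,a)<g$.
If $a$ were equally far from $v$ and $v'$, then $\mathcal H$ would contain a closed walk of odd length $\dist_{\mathcal G}(e,a)$, and hence a cycle shorter than $g$.
The two distances therefore differ by one, and the experiments $(v,s)$ and $(v',-s)$ have the same $w_a(0)$.
Consequently,
\begin{equation}\label{eq:indist}
q_e^{v,s}(t)=q_e^{v',-s}(t)\qquad\text{for }1\le t\le t_1\doteq\lceil g/(R+1)\rceil.
\end{equation}

Now combine all experiments in the sum $Y(t)\doteq\sum_v\sum_ss\,y_v^{v,s}(t)$.
We have $Y(1)=2n\bar w$.
For $1\le t\le t_1$, the dynamics and~\eqref{eq:indist} give
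\begin{equation*}
Y(t+1)=2Y(t)+\sum_{e=\{v,v'\}}\sum_ss\big(q_e^{v,s}(t)-q_e^{v',-s}(t)\big)=2Y(t).
\end{equation*}
One of the $2n$ terms of $Y(t_1+1)$ is thus at least $2^{t_1}\bar w\ge2^{g/(R+1)}\bar w$.
The claim follows from $2^g\ge n^{(2/3)\log_52}\ge n^{1/4}$.
\end{proof}

\begin{rem}[Optimality of the proposed scheme]
For $x(0)=0$ and $z(0)=0$, Corollary~\ref{cor:peak} with $A=0$ bounds the peak gain for small disturbances by $CS^{C/R}$, where $C$ depends only on the data.
Theorem~\ref{thm:lower} holds for arbitrarily small $\bar w$.
For $R\ge R_0$, the best worst-case peak gain is therefore $S^{\Theta(1/R)}$ up to constant factors.
In particular, a gain of at most $K>1$ on~\eqref{eq:hard} requires $R+1\ge\ln(S/4)/(4\ln K)$.
Under the state constraint $\|y\|_\infty\le1$, the same order of rounds is needed to tolerate disturbances of a size independent of $S$.
\end{rem}

\section{Conclusion}

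For smooth networks of bounded degree, centralized stabilizability suffices for a decentralized RTI scheme with exact constraint satisfaction and exponential input-to-state stability.
A constant number of rounds preserves the decay rate on every graph.
In the worst case, limited communication inflates the peak gain by the factor $S^{\Theta(1/R)}$, and the proposed scheme attains this order.
Our constants are explicit but conservative, and we have not evaluated the scheme numerically.
Practical tuning rules and the exact constant in the exponent remain open.

\appendices
\section{Constants}\label{app:const}

Each constant below depends only on the data and on the constants listed before it.
\begin{align*}
&D=5\Delta^2,\quad L_1=1+L/\gamma,\quad\Lambda=L_1\sqrt{3D},\quad\alpha=1/(24DL_1^2),\quad c_1=\alpha/(12D),\\
&\kappa_0=C_0/(1-\lambda/\gamma),\quad T=\min\{n\in\mathbb N_0\mid2\kappa_0L\bar V\gamma^{n-1}\le1\},\quad\kappa_1=2\kappa_0L_1^T,\\
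&\vartheta=1/(8\kappa_1L_1),\quad p_0=2\ln(2\Delta)/\vartheta,\quad\kappa_2=2\kappa_1\Gamma\sqrt{2\Delta/\vartheta},\\
&\eta=\delta(\bar\gamma-\gamma)/32,\quad\mu=\eta/(2\Lambda^2\kappa_2),\quad M=\lceil1/\mu\rceil,\quad\nu=\eta\mu,\quad\bar\sigma=\eta\nu/8,\quad B=4\Lambda\bar V/\mu,\\
&\rho=\max\Big\{\frac{16\Lambda B}{\eta\nu^2},\frac{\Lambda\bar V}{\mu\varepsilon},\frac1\mu\Big\},\quad\beta=\mu\rho,\quad
C_1=\frac{2\ln(\Lambda/\nu)}{c_1\bar\sigma^2},\quad\theta_0=\min\Big\{\vartheta,\frac{\sqrt\eta}D\Big\}.
\end{align*}
The proofs use the consequences $\rho\ge\Lambda\bar V/(\eta\mu^2)$, $\rho\ge\Lambda/\eta$, $\beta\ge\max\{1,(1+L)\bar V/\varepsilon\}$, and $C_1\ge1/(c_1\bar\sigma^2)\ge1$.

\section{Quadratic Costs and Cold Starts}

\begin{example}[Centralized quadratic MPC need not scale]\label{ex:quad}
Consider a rooted tree of depth $n\ge2$ in which every inner node has four children.
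Each node $v$ has the states $a_v,y_v$ and the input $u_v$.
Let $a_v^+=0$ and $y_v^+=a_v+\sqrt6\,(u_v-u_{\mathrm{parent}(v)}/2)$, with $y^+=0$ at the root.
The input $u=0$ is stabilizing and has a peak gain of two.

For any horizon $N\ge1$, exact MPC with the cost $\sum_{\tau=0}^N\|\bar\xi_\tau\|_2^2$ selects the minimizer of $\|u\|_2^2+\|y^+\|_2^2$.
Let a unit disturbance set $a_v=1$ at all leaves.
By uniqueness, $u$ takes a common value on each level $l$, which we write as $2^{-l}\hat u_l$.
The objective becomes $\sum_l(\hat u_l^2+\hat y_l^2)$, where $\hat y_l=\sqrt6(\hat u_l-\hat u_{l-1})$ for $1\le l<n$ and $\hat y_n=\sqrt6(\hat u_n-\hat u_{n-1})+2^n$.
With $\hat y_0=\hat y_{n+1}=0$, the optimality conditions are $\hat u_l+\sqrt6(\hat y_l-\hat y_{l+1})=0$ for $0\le l\le n$.

The conditions for $l\le n-2$ give $\hat u_l=\big(\frac35(\frac32)^l+\frac25(\frac23)^l\big)\hat u_0$ for $l<n$.
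Summing all conditions gives $\sum_l\hat u_l=0$, so $|\hat u_n|\le2(\frac32)^n|\hat u_0|$.
The last condition then yields $\sqrt6\,2^n=6\hat u_{n-1}-7\hat u_n\le18(\frac32)^n|\hat u_0|$.
The input at the root thus satisfies $|\hat u_0|\ge\frac18(\frac43)^n\ge\frac18(3S/4)^{1/5}$.
\end{example}

\begin{example}[Non-convex cold starts need global information]\label{ex:cold}
Consider a chain with $f=0$, scalar states $a_i$ and inputs $u_i$, and an additional state $b$ at the first subsystem.
The constraints are $|u_i|\le3$, $a_i-u_i^2\le1$, $u_iu_{i+1}\ge-1/2$, and $bu_1\ge-1/2$.
For $a_i=2$ and $b=\pm1$, the input $u_i=2b$ is strictly feasible, and the state reaches the origin in one step.
However, every feasible input has $|u_i|\ge1$ and hence $\sgn(u_i)=b$ for all $i$.
Without an initial plan, any controller needs $S-1$ rounds before the last subsystem can choose a feasible input.
\end{example}

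\end{document}
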